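\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\ud}{u_{\mathrm d}}
\newcommand{\yd}{y_{\mathrm d}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\T}{\mathsf T}
\newcommand{\bn}{\mathbf n}

\title[Time-uniform certification of reduced MPC]{Time-uniform certification of reduced model predictive control for switched evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

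\begin{document}

\begin{abstract}
We study the distance between model predictive control (MPC) of a linear switched parabolic equation and its approximation by reduced-order models (ROMs). The available a-posteriori bound for this distance grows geometrically with the number of MPC steps. For exponentially stable switched systems with convex control constraints and sparse regularization, we derive a computable recursion that contracts once the prediction horizon $T$ exceeds an explicit threshold. For all times, the closed-loop error is then bounded by the local ROM errors plus a term of order $e^{-\beta T}$, and we determine the optimal exponent $\beta$. The horizon term disappears under a condition of strict complementarity type. In general it cannot be omitted: a three-dimensional problem with one sign constraint has an unstable closed-loop equilibrium however long the horizon is.
\end{abstract}

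\maketitle

\section{Introduction}

We consider \emph{model predictive control} (MPC) of linear switched parabolic equations in which the \emph{full-order model} (FOM) is replaced by a Galerkin \emph{reduced-order model} (ROM). Kartmann, Manucci, Unger, and Volkwein \cite{KMUV} proved that the reduced closed loop stays in a computable neighborhood of the FOM closed loop. Even without switching, each step of their recursion multiplies the radius of this neighborhood by a factor greater than one, whatever the horizon. Their algorithms therefore reset the bound from time to time, and the certificate refers to the last reset. Our goal is a certificate that refers to the initial time and stays bounded on the whole half-line.

\subsection{Main results}
Let $\theta_n$ and $\check\theta_n$ be the full and the reduced closed-loop state at time $t_n$, and let $\varepsilon_n$ bound the error committed in the $n$-th step alone. One would like to have
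\begin{equation}\label{eq:wish}
 \sup\nolimits_n\|\theta_n-\check\theta_n\|\le C\sup\nolimits_n\varepsilon_n
\end{equation}
for all sufficiently long prediction horizons $T$. We show that this is false in general, find the estimate that replaces it, and give a condition under which it is true.

Suppose that the uncontrolled switched system decays at rate $\alpha$. Let $h$ be its input-output gain in the $L^2$-norm with weight $e^{\alpha t}$, divided by the square root of the control cost parameter (Assumption~\ref{ass:stab}), and put
\begin{equation}\label{eq:betastar}
 \beta_*(\alpha,h)\coloneqq\begin{cases}\alpha&\text{if }h\le1,\\[2pt] \dfrac{2\alpha h}{1+h^2}&\text{if }h>1.\end{cases}
\end{equation}
Theorem~\ref{thm:apost} gives a recursive a-posteriori bound with explicit constants, which contracts for long horizons and needs no reset. Theorem~\ref{thm:apriori} shows that, for every convex control cost, every $\beta\in(0,\beta_*)$, and all large $T$,
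\begin{equation}\label{eq:main}
 \|\theta_n-\check\theta_n\|\le C\Big(\sum_{k=0}^n e^{-\beta(t_n-t_k)}\varepsilon_k+e^{-\beta T}\Big)\qquad\text{for all }n,
\end{equation}
with $C$ independent of $n$, $T$, and the ROM. If the optimal trajectory does not linger at kinks of the control law, then \eqref{eq:wish} holds (Theorem~\ref{thm:regular}). Theorem~\ref{thm:counter} disproves \eqref{eq:wish} for a fixed autonomous problem and all long horizons. Finally, $\beta_*$ is the optimal exponent in the sum in \eqref{eq:main} for all $\alpha$ and $h$, and also in the horizon term once $h$ exceeds an absolute constant (Theorem~\ref{thm:sharp}).

In addition to the hypotheses of \cite{KMUV}, we require bounded data, a bounded switching rate, exponential stability, and a control cost that acts pointwise in time. The last two requirements cannot be dropped (Remark~\ref{rem:necessary}). The two-room example of \cite{KMUV} satisfies all of them.

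\subsection{Literature review and state of the art}

\subsubsection{MPC and model reduction}
The closest work is \cite{KMUV}, whose setting, algorithms, and one-step control estimator we use. That estimator extends the perturbation bound of \cite{TV}. The recent paper \cite{KMUV2} treats open-loop problems with output constraints. Stability and suboptimality of reduced MPC are certified in \cite{DG} and, for time-varying and possibly unstable parabolic equations, in \cite{AKV}. These two works concern regulation to the origin and the value of the cost, rather than the distance between two closed loops that follow a general target.

\subsubsection{Decay of sensitivity}
The use of exponential weights to localize perturbations of the optimality system is taken from Gr\"une, Schaller, and Schiela \cite{GSS1,GSS2}, who treat unconstrained problems. Related results cover discrete-time problems with control bounds \cite{XA} and the turnpike property of linear-convex problems \cite{SY}. Exponentially small distance between MPC and the optimal trajectory is proved for unconstrained problems in \cite{BP,VZ}. Lin et al.\ \cite{Lin} derive such a statement in discrete time from decaying perturbation bounds, and our Lemma~\ref{lem:infinite} follows their scheme. We have not found the rate \eqref{eq:betastar}, which we obtain from the Schwarz lemma, in the literature.

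\subsubsection{Incremental stability of MPC}
Shima et al.\ \cite{SGDB} give linear matrix inequalities that are sufficient for contractivity of discrete-time MPC with convex regularizers. It is well known that economic MPC without terminal constraints only reaches a horizon-dependent neighborhood of the optimal steady state \cite{Gru}. This offset alone does not contradict \eqref{eq:wish}, because both closed loops use the same horizon. Our examples show that the closed loop can be unstable inside that neighborhood.

\subsection{Structure of the paper}
Section~\ref{sec:problem} contains the setting and the stability assumption. The certificates are derived in Section~\ref{sec:cert}, and their sharpness is the subject of Section~\ref{sec:sharp}. We conclude in Section~\ref{sec:conclusion}.

\subsection{Notation}
We write $\|\cdot\|$ for the norm of the pivot space $H$ and $|\cdot|$ for Euclidean norms and Lebesgue measure. For a pair $z=(\theta,q)\in H\times H$ we set $|z|\coloneqq\max\{\|\theta\|,\|q\|\}$. A prime denotes the dual operator. Functions with jumps are right-continuous, except at the right endpoint of their interval, where we take the left limit.

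\section{Problem formulation and stability}\label{sec:problem}

We recall the MPC problem in Section~\ref{sec:mpc}, state the stability assumption in Section~\ref{sec:stab}, and verify it for the two-room example in Section~\ref{sec:example}.

\subsection{MPC problem}\label{sec:mpc}
Let $V\hookrightarrow H\hookrightarrow V'$ be a Gelfand triple of real separable Hilbert spaces. For each of finitely many modes $i$, let $\cM_i\in\cL(H)$ be self-adjoint and coercive, let $\cA_i\in\cL(V,V')$ satisfy a G\aa rding inequality, and let $\cB_i\in\cL(\R^{n_u},V')$ and $\cC_i\in\cL(H,\R^{n_y})$. The switching signal $\sigma$ is given, right-continuous, and piecewise constant, with at most $N_0$ jumps in each interval of length one. The system
\begin{equation}\label{eq:state}
 \cM_\sigma\dot\theta+\cA_\sigma\theta=\cB_\sigma u,\qquad y=\cC_\sigma\theta,
\end{equation}
with $\theta$ continuous in $H$, is well posed \cite[Sec.~2.2]{KMUV}. We denote its evolution operator for $u=0$ by $\Phi(t,s)$.

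Let $0<\delta<T$, $t_n\coloneqq n\delta$, and $T_n\coloneqq t_n+T$. For $\lambda>0$ and $\mu\ge0$, the $n$-th subproblem is to minimize
\begin{equation}\label{eq:cost}
 \int_{t_n}^{T_n}\tfrac12|y-\yd|^2+\tfrac\lambda2|u-\ud|^2+g(t,u)\dd t+\tfrac\mu2|y(T_n)-y_{T_n}|^2
\end{equation}
subject to \eqref{eq:state} with a given initial value at $t_n$.

\begin{assumption}\label{ass:data}
The function $g$ is a normal integrand, and $g(t,\cdot)$ is proper and convex. With $P_t$ the proximal map of $g(t,\cdot)/\lambda$ and $u^0(t)\coloneqq P_t(\ud(t))$, the functions $\ud,\yd,u^0$ and the sequence $(y_{T_n})$ are bounded, and $g(\cdot,u^0)$ is locally integrable.
\end{assumption}

This covers $L^1$-regularization and box constraints with bounded bounds. By \cite[Sec.~2.4]{KMUV} and the pointwise description of subdifferentials of integral functionals \cite{Roc}, the subproblem has a unique solution, characterized by \eqref{eq:state} and
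\begin{subequations}
\begin{align}
 -\dot q+\cA_\sigma'p&=\cC_\sigma'(y-\yd),\qquad q=\cM_\sigma p\ \text{ continuous in }H,\label{eq:adj}\\
 u(t)&=P_t(\phi(t)),\qquad \phi\coloneqq\ud-\lambda^{-1}\cB_\sigma'p,\label{eq:prox}\\
 q(T_n)&=\mu\,\cC_{\sigma(T_n)}'(y(T_n)-y_{T_n}).\label{eq:term}
\end{align}
\end{subequations}
We call $z=(\theta,q)$ the \emph{plan} of step $n$. Let $F_n\colon H\to H$ map the initial value to the planned state at $t_{n+1}$. The FOM-MPC trajectory is given by $\theta_{n+1}=F_n(\theta_n)$.

\subsection{Stability of the switched system}\label{sec:stab}
On an interval $[a,b]$ and for $\nu\in\R$, we measure inputs and outputs by
\[
 \|u\|_\nu^2\coloneqq\int_a^be^{2\nu t}|u|^2\dd t,\qquad
 \|y\|_\nu^2\coloneqq\int_a^be^{2\nu t}|y|^2\dd t+\mu e^{2\nu b}|y(b)|^2 .
\]
Thus an output is regarded as an element of $L^2((a,b),\R^{n_y})\times\R^{n_y}$. We write $\langle\cdot,\cdot\rangle_0$ for the inner products with $\nu=0$.

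\begin{assumption}\label{ass:stab}
There are constants $\alpha>0$, $M\ge1$, and $\gamma_B,\gamma_C,\gamma\ge0$ such that, for $\nu=\alpha$, all solutions of \eqref{eq:state} on all intervals $[a,b]\subset[0,\infty)$ satisfy
\begin{equation}\label{eq:stab}
 e^{\nu b}\|\theta(b)\|\le Me^{\nu a}\|\theta(a)\|+\gamma_B\|u\|_\nu,\qquad
 \|y\|_\nu\le\gamma_Ce^{\nu a}\|\theta(a)\|+\gamma\|u\|_\nu .
\end{equation}
We put $h\coloneqq\gamma/\sqrt\lambda$.
\end{assumption}

Then \eqref{eq:stab} holds for every $\nu\le\alpha$ with the same constants. This is immediate, except for the term with $\gamma$. For that term, take $\theta(a)=0$, square the estimate on the intervals $[a,c]$ with $c\le b$, and write $e^{-2(\alpha-\nu)t}$ as a positive mixture of their indicator functions. Clearly, \eqref{eq:stab} also remains true if $\mu$ is replaced by zero.

We shall use two local estimates. They follow from the usual energy estimate on each interval of constant mode. On an interval $I=[a,b]$ of length at most $\ell$, solutions of \eqref{eq:state} satisfy $\sup_I\|\theta\|\le C_\ell(\|\theta(a)\|+\|u\|_0)$. Moreover, the difference $z=(\theta,\cM_\sigma p)$ of two solutions of \eqref{eq:state} and \eqref{eq:adj} satisfies
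\begin{equation}\label{eq:local}
 \|p\|_{L^2(I,V)}\le C_\ell\sup\nolimits_I|z| .
\end{equation}

\begin{lemma}[Exponential stability suffices]\label{lem:stab}
If $\|\Phi(t,s)\|\le M_0e^{-\alpha_0(t-s)}$ for all $t\ge s\ge0$, then Assumption~\ref{ass:stab} holds for every $\alpha\in(0,\alpha_0)$.
\end{lemma}

\begin{proof}
Splitting $u$ into pieces supported on unit intervals gives
\[
 \|\theta(t)\|\le M_0e^{-\alpha_0(t-a)}\|\theta(a)\|+C\sum_{0\le k\le t-a}e^{-\alpha_0(t-a-k)}\|u\|_{L^2((a+k,a+k+1)\cap(a,b))} .
\]
Multiply by $e^{\alpha t}$. The Cauchy--Schwarz inequality bounds the result pointwise, and Young's convolution inequality bounds it in $L^2(a,b)$.
\end{proof}

\subsection{Guiding example}\label{sec:example}
In the two-room problem of \cite[Sec.~2.3]{KMUV}, $\Omega\subset\R^2$ is a rectangle, $H=L^2(\Omega)$, $V=H^1(\Omega)$, $\cM_i$ is multiplication by $\zeta_i$, and
\[
 \langle\cA_i\theta,v\rangle=\int_\Omega k_i\nabla\theta\cdot\nabla v+(d\cdot\nabla\theta)v+c\,\theta v\dd x+\gamma_o\int_{\Gamma_o}\theta v\dd s .
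\]
All coefficients are bounded, $\zeta_i,k_i,c$ are uniformly positive, and $\gamma_o\ge0$. Although $\cM_\sigma$ jumps, no minimal dwell time is needed.

\begin{proposition}[Stability of the guiding example]
The hypothesis of Lemma~\ref{lem:stab} holds with $\alpha_0=\operatorname{ess\,inf}c/\max_i\|\zeta_i\|_{L^\infty}$.
\end{proposition}

\begin{proof}
Let $u=0$, $\theta(s)\in L^\infty(\Omega)$, and $\bar\theta(t)\coloneqq e^{-\alpha_0(t-s)}\|\theta(s)\|_{L^\infty}$. Testing with $v=(\theta-\bar\theta)_+$ on an interval of constant mode gives
\[
 \tfrac12\tfrac{\mathrm d}{\mathrm dt}\langle\cM_iv,v\rangle+\langle\cA_iv,v\rangle=\bar\theta\int_\Omega(\alpha_0\zeta_i-c)v\dd x-\gamma_o\bar\theta\int_{\Gamma_o}v\dd s\le0 .
\]
By Gronwall's lemma, $v=0$ on each of these intervals in turn. The same holds for $-\theta$, so $\Phi(t,s)$ has norm at most $e^{-\alpha_0(t-s)}$ on $L^\infty(\Omega)$.

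Each mode generates an analytic semigroup. At positive times, its trajectories therefore solve an elliptic Robin problem with right-hand side in $L^2(\Omega)$. By Stampacchia's estimate \cite[Sec.~4.2]{Tro}, the semigroup maps $L^2(\Omega)$ boundedly into $L^\infty(\Omega)$. Every unit interval contains a subinterval of constant mode of length $1/(N_0+1)$. Hence $\Phi(s+1,s)\colon L^2(\Omega)\to L^\infty(\Omega)$ is bounded uniformly in $s$, and the claim follows.
\end{proof}

\section{Certified approximations for model predictive control}\label{sec:cert}

Assumptions~\ref{ass:data} and~\ref{ass:stab} hold throughout this section. In Section~\ref{sec:prelim} we prove a decay estimate for differences of plans. The local quantities are defined and estimated in Section~\ref{sec:localest}, and Section~\ref{sec:certificate} combines them into the closed-loop certificate. Sections~\ref{sec:horizon} and~\ref{sec:regular} deal with the horizon term.

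\subsection{Preliminaries}\label{sec:prelim}
Every $\beta\in(0,\beta_*)$ can be written as $\beta=2\alpha r/(1+r^2)$ with $0<r<1$ and $hr<1$. We associate with it the constant
\begin{equation}\label{eq:K}
 K\coloneqq M+\frac{2\kappa}{1-h^2r^2},\qquad \kappa\coloneqq\max\{\gamma_B^2/\lambda,\gamma_C^2\}.
\end{equation}
Let $\cG$ be the input-output map of \eqref{eq:state} on $[a,b]$ with zero initial value, and let $\cG_\zeta v\coloneqq e^{\zeta t}\cG(e^{-\zeta t}v)$.

\begin{lemma}[Comparison of opposite weights]\label{lem:schwarz}
We have $\frac12\|\cG_\beta v-\cG_{-\beta}v\|_0\le r\gamma\|v\|_0$.
\end{lemma}

\begin{proof}
On the complexified spaces, $\zeta\mapsto\cG_\zeta v$ is entire. Multiplication by $e^{\mathrm ist}$ with $s\in\R$ is unitary, so \eqref{eq:stab} gives $\|\cG_\zeta v\|_0\le\gamma\|v\|_0$ for $\operatorname{Re}\zeta\le\alpha$. The function
\[
 \chi(w)\coloneqq\alpha-\alpha\,\frac{1-r^2}{1+r^2}\cdot\frac{1-w}{1+w}
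\]
maps the unit disc onto $\{\operatorname{Re}\zeta<\alpha\}$, and $\chi(\pm r)=\pm\beta$. Thus $w\mapsto\frac12(\cG_{\chi(w)}-\cG_{\chi(-w)})v$ is holomorphic in the disc, bounded by $\gamma\|v\|_0$, and zero at $w=0$. Apply the Schwarz lemma at $w=r$.
\end{proof}

Let $D(t)$ be a measurable family of symmetric matrices with $0\le D(t)\le I$. On $[a,b]$ we consider the linear system
\begin{equation}\label{eq:lin}
\left\{\quad
\begin{aligned}
 \cM_\sigma\dot x+\cA_\sigma x&=\cB_\sigma u,& y&=\cC_\sigma x,& x(s_k)-x(s_k^-)&=\xi_k,\\
 -\dot q+\cA_\sigma'p&=\cC_\sigma'y+\eta,& q&=\cM_\sigma p,& q(b^+)&=\mu\,\cC_{\sigma(b)}'y(b),\\
 u&=-\lambda^{-1}D\cB_\sigma'p.
\end{aligned}\right.
\end{equation}
Here $a=s_0<s_1<\dots<b$ are finitely many points and $x(a^-)=0$. The source $\eta$ is an $H$-valued measure, consisting of an $L^2$-density and finitely many point masses in $(a,b]$. A mass at $b$ is added to the terminal value of $q$. We also allow $\mu$ to be replaced by zero. Integration by parts shows that every solution $\varphi$ of \eqref{eq:state} on $[t,b]$ with input $v$ satisfies
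\begin{equation}\label{eq:dual}
 \langle q(t),\varphi(t)\rangle+\langle\cB_\sigma'p,v\rangle_0=\langle y,\cC_\sigma\varphi\rangle_0+\int_{(t,b]}\langle\varphi,\mathrm d\eta\rangle ,
\end{equation}
where the inner products are taken over $[t,b]$.

System \eqref{eq:lin} describes differences of plans. Indeed, let $v=P_t(\phi)-P_t(\hat\phi)$ and $\psi=\phi-\hat\phi$. Proximal maps are firmly nonexpansive, that is, $|v|^2\le v^\T\psi$. Hence
\begin{equation}\label{eq:secant}
 v=D\psi\qquad\text{with}\qquad D\coloneqq\frac{vv^\T}{v^\T\psi},\qquad 0\le D\le I,
\end{equation}
where $D\coloneqq0$ if $v=0$. The next estimate does not depend on $D$, and so it does not depend on $g$.

\begin{proposition}[Decay of sensitivity]\label{prop:green}
System \eqref{eq:lin} has a unique solution $z=(x,q)$. For $\beta\in(0,\beta_*)$ and $t\in[a,b]$,
\[
 |z(t)|\le K\Big(\sum_ke^{-\beta|t-s_k|}\|\xi_k\|+\int e^{-\beta|t-s|}\dd|\eta|(s)\Big).
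\]
\end{proposition}

\begin{proof}
By \eqref{eq:dual}, $\cB_\sigma'p=\cG^*\cG u+f$, where $f$ depends only on the sources, and linearly so. Thus \eqref{eq:lin} is equivalent to $(\lambda+D\cG^*\cG)u=-Df$. This equation is uniquely solvable, because the nonzero spectrum of $D\cG^*\cG$ is that of $\cG D\cG^*\ge0$.

Let $\nu\in\{\beta,-\beta\}$, and put
\[
 S_x\coloneqq\sum_ke^{\nu s_k}\|\xi_k\|,\qquad S_q\coloneqq\int e^{\nu s}\dd|\eta|(s),\qquad S\coloneqq S_x+S_q .
\]
It suffices to show $e^{\nu t}|z(t)|\le KS$. The claim then follows by superposition, with $\nu=\beta$ for the sources in $[a,t]$ and $\nu=-\beta$ for those in $(t,b]$.

Set $v\coloneqq e^{\nu t}u$, $U\coloneqq\sqrt\lambda\|v\|_0$, and $y_\pm\coloneqq\cG_{\pm\nu}v$. By \eqref{eq:stab}, we have $e^{\nu t}y=y_++y^0$ with $\|y^0\|_0\le\gamma_CS_x$. Let $\varphi$ be the state with $\varphi(a)=0$ and input $e^{2\nu t}u$. Then $e^{-\nu t}\cC_\sigma\varphi=y_-$, and \eqref{eq:stab} with $-\nu$ gives $\|\varphi(s)\|\le\gamma_Be^{\nu s}\|v\|_0$. Since $0\le D\le I$, we have $\lambda|u|^2\le-u^\T\cB_\sigma'p$ pointwise. Multiplying by $e^{2\nu t}$, integrating, and using \eqref{eq:dual} yields
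\begin{equation}\label{eq:weighted}
 U^2+\langle y_+,y_-\rangle_0\le\gamma_CS_x\|y_-\|_0+\gamma_B\lambda^{-1/2}S_qU .
\end{equation}
Put $\vartheta\coloneqq hr<1$ and $m\coloneqq\frac12\|y_++y_-\|_0$. Lemma~\ref{lem:schwarz} implies
\[
 \langle y_+,y_-\rangle_0\ge m^2-\vartheta^2U^2,\qquad \|y_\pm\|_0\le m+\vartheta U .
\]
Let $N^2\coloneqq(1-\vartheta^2)U^2+m^2$. Both $U$ and, by the Cauchy--Schwarz inequality, $m+\vartheta U$ are at most $N/\sqrt{1-\vartheta^2}$. Thus \eqref{eq:weighted} gives $N\le\sqrt\kappa\,S/\sqrt{1-\vartheta^2}$, and
\[
 \max\{U,\|y_+\|_0\}\le\frac{\sqrt\kappa\,S}{1-\vartheta^2}.
\]
Finally, \eqref{eq:stab}, and \eqref{eq:dual} applied to the functions $\varphi=\Phi(\cdot,t)\xi$, give
\[
 e^{\nu t}\|x(t)\|\le MS_x+\gamma_B\lambda^{-1/2}U,\qquad
 e^{\nu t}\|q(t)\|\le MS_q+\gamma_C(\|y_+\|_0+\gamma_CS_x).
\]
Both right-hand sides are at most $KS$.
\end{proof}

\subsection{Local a-posteriori estimates}\label{sec:localest}
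Let $(\check\theta_n)$ be any sequence in $H$. We denote by $z_n=(\theta^n,q_n)$ and $\hat z_n=(\hat\theta^n,\hat q_n)$ the FOM plans of step $n$ that start from $\theta_n$ and $\check\theta_n$, respectively. Their controls are $u_n$ and $\hat u_n$. Neither plan has to be computed.

\begin{definition}[Defects and revisions]
Numbers $\varepsilon_n$ are \emph{defects} of $(\check\theta_n)$ if
\[
 \|\check\theta_0-\theta_0\|\le\varepsilon_0,\qquad \|\check\theta_n-F_{n-1}(\check\theta_{n-1})\|\le\varepsilon_n\quad(n\ge1).
\]
Given a window length $\tau\in(0,T-\delta]$, numbers $\iota_n$ are \emph{revisions} if
\[
 \|\hat q_n(t_n+\tau)-\hat q_{n-1}(t_n+\tau)\|\le\iota_n\quad(n\ge1).
\]
\end{definition}

In both algorithms of \cite{KMUV}, step $n$ solves the Galerkin subproblem on a subspace of $V$, starting from the projection of $\check\theta_n$. The subspace may depend on $n$. The result is a control $\tilde u_n$ and an adjoint $\tilde p_n$ that satisfy \eqref{eq:prox}; we put $\tilde q_n\coloneqq\cM_\sigma\tilde p_n$. FOM-ROM-MPC obtains $\check\theta_{n+1}$ by applying $\tilde u_n$ to the FOM, and ROM-ROM-MPC by applying it to the ROM.

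Let $\bar\theta^n$ be the FOM state with initial value $\check\theta_n$ and input $\tilde u_n$. Let $\bar q_n=\cM_\sigma\bar p_n$ solve \eqref{eq:adj} and \eqref{eq:term} for its output. We set
\[
 \Delta_{u,n}\coloneqq\lambda^{-1}\|\cB_\sigma'(\bar p_n-\tilde p_n)\|_0,\qquad
 \Delta_{q,n}(t)\coloneqq\gamma_C\gamma\,\Delta_{u,n}+\|\bar q_n(t)-\tilde q_n(t)\| .
\]
The first quantity is the estimator $\Delta_A$ of \cite{KMUV} for an unperturbed initial value.

\begin{lemma}[Computable defects and revisions]\label{lem:local}
We have $\|\hat u_n-\tilde u_n\|_0\le\Delta_{u,n}$, and one may take
\begin{align*}
 \varepsilon_{n+1}&=\gamma_B\Delta_{u,n}+\|\bar\theta^n(t_{n+1})-\check\theta_{n+1}\|,\\
 \iota_n&=\big(\|\tilde q_n-\tilde q_{n-1}\|+\Delta_{q,n}+\Delta_{q,n-1}\big)(t_n+\tau).
\end{align*}
\end{lemma}

\begin{proof}
Let $v\coloneqq\hat u_n-\tilde u_n$. Firm nonexpansiveness and \eqref{eq:dual} give
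\[
 \lambda\|v\|_0^2\le-\langle\cB_\sigma'(\hat p_n-\tilde p_n),v\rangle_0=-\|\cG v\|_0^2-\langle\cB_\sigma'(\bar p_n-\tilde p_n),v\rangle_0 ,
\]
so $\|v\|_0\le\Delta_{u,n}$. By \eqref{eq:stab} and \eqref{eq:dual} with $\nu=0$, we obtain $\|\hat\theta^n-\bar\theta^n\|\le\gamma_B\|v\|_0$ and $\|\hat q_n-\bar q_n\|\le\gamma_C\gamma\|v\|_0$ at all times. The triangle inequality concludes the proof.
\end{proof}

These quantities require the same two linear FOM solves as $\Delta_A$, and any residual-based upper bounds may be used in their place. The second term of $\varepsilon_{n+1}$ vanishes for FOM-ROM-MPC. A step in which the algorithm falls back to the FOM has $\varepsilon_{n+1}=0$.

\subsection{Certification of the reduced closed loop}\label{sec:certificate}
The idea is to avoid propagating the error one step at a time. Instead, we view the whole closed loop as one solution of the optimality system, whose adjoint jumps whenever the plan is replaced.

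\begin{theorem}[A-posteriori estimate for the closed loop]\label{thm:apost}
Let $\beta\in(0,\beta_*)$ and $\tau\in(0,T-\delta]$ satisfy $\omega\coloneqq K^2e^{-2\beta\tau}<1$. Define $\Delta_0\coloneqq K\varepsilon_0$ and
\begin{equation}\label{eq:rec}
 \Delta_n\coloneqq\varrho\,\Delta_{n-1}+\frac{K(K+1)\varepsilon_n+2K^2e^{-\beta\tau}\iota_n}{1-\omega},\qquad
 \varrho\coloneqq e^{-\beta\delta}\,\frac{1+\omega}{1-\omega}.
\end{equation}
Then, for all $n\ge0$ and $t\in[t_n,T_n]$,
\[
 |z_n(t)-\hat z_n(t)|\le e^{-\beta(t-t_n)}\Delta_n .
\]
In particular,
\[
 \|\theta_n-\check\theta_n\|\le\Delta_n,\qquad
 \|u_n-\tilde u_n\|_0\le\Delta_{u,n}+\frac{\gamma_C}{2\sqrt\lambda}\Delta_n .
\]
We have $\varrho<1$ if and only if
\begin{equation}\label{eq:threshold}
 \tau>\frac1{2\beta}\log\frac{K^2}{\tanh(\beta\delta/2)} .
\end{equation}
If $g\equiv0$, all statements hold with $\iota_n$ replaced by zero.
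\end{theorem}

\begin{proof}
Put $d_k\coloneqq z_k-\hat z_k$. Let $J_0=\hat J_0\coloneqq0$ and, for $k\ge1$,
\[
 J_k\coloneqq q_k(t_k)-q_{k-1}(t_k),\qquad \hat J_k\coloneqq\hat q_k(t_k)-\hat q_{k-1}(t_k).
\]
Consider the function that equals $d_k$ on $[t_k,t_{k+1})$ for $k<n$, and $d_n$ on $[t_n,T_n]$. By \eqref{eq:secant}, it solves \eqref{eq:lin} on $[0,T_n]$. Its only sources are located at $t_0,\dots,t_n$. They are state jumps of norm at most $\varepsilon_k$ and adjoint masses of norm $\|J_k-\hat J_k\|$. Proposition~\ref{prop:green} gives, for $t\in[t_n,T_n]$,
\begin{equation}\label{eq:an}
 |d_n(t)|\le e^{-\beta(t-t_n)}a_n,\qquad a_n\coloneqq K\sum_{k=0}^ne^{-\beta(t_n-t_k)}\big(\varepsilon_k+\|J_k-\hat J_k\|\big).
\end{equation}

We estimate the jumps on the window $I\coloneqq[t_n,t_n+\tau]$, where $n\ge1$. On $I$, the difference $\hat z_n-\hat z_{n-1}$ solves \eqref{eq:lin} with $\mu=0$, an initial value of norm at most $\varepsilon_n$, and a terminal mass of norm at most $\iota_n$. Hence
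\begin{equation}\label{eq:Jhat}
 \|\hat J_n\|\le K\varepsilon_n+Ke^{-\beta\tau}\iota_n .
\end{equation}
The difference $z_n-z_{n-1}$ solves a system of the same type with zero initial value. By \eqref{eq:an}, its terminal mass has norm at most
\[
 \iota_n+|d_n(t_n+\tau)|+|d_{n-1}(t_n+\tau)|\le\iota_n+e^{-\beta\tau}(a_n+e^{-\beta\delta}a_{n-1}).
\]
Therefore $\|J_n\|\le Ke^{-\beta\tau}\iota_n+Ke^{-2\beta\tau}(a_n+e^{-\beta\delta}a_{n-1})$. We insert both bounds into
\begin{equation}\label{eq:step}
 a_n=e^{-\beta\delta}a_{n-1}+K\big(\varepsilon_n+\|J_n-\hat J_n\|\big)
\end{equation}
and obtain
\[
 (1-\omega)a_n\le(1+\omega)e^{-\beta\delta}a_{n-1}+K(K+1)\varepsilon_n+2K^2e^{-\beta\tau}\iota_n .
\]
Thus $a_n\le\Delta_n$ by induction.

If $g\equiv0$, then $d_n-d_{n-1}$ itself solves \eqref{eq:lin} on $I$ with $D$ the identity. This gives $\|J_n-\hat J_n\|\le K\varepsilon_n+Ke^{-2\beta\tau}(a_n+e^{-\beta\delta}a_{n-1})$, so no revision appears.

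For the control, let $v\coloneqq u_n-\hat u_n$, and let $y^0$ be the uncontrolled output starting from $\theta_n-\check\theta_n$. As in Lemma~\ref{lem:local},
\[
 \lambda\|v\|_0^2\le-\langle\cG v+y^0,\cG v\rangle_0\le\tfrac14\|y^0\|_0^2\le\tfrac14\gamma_C^2\Delta_n^2 .
\]
Finally, $\varrho<1$ is equivalent to $\omega<\tanh(\beta\delta/2)$, which is \eqref{eq:threshold}.
\end{proof}

\begin{remark}
For $\mu=0$, the threshold can be made independent of the sampling time. Take $\tau=T-\delta$ and let $\gamma_c\coloneqq\max_i\|\cC_i\|$. The adjoint part of $d_{n-1}(T_{n-1})$ is zero. By \eqref{eq:dual} and \eqref{eq:an}, that of $d_n(T_{n-1})$ has norm at most $\delta M\gamma_c^2e^{-\beta\tau}a_n$. Thus we may replace $1+\omega$ by $1$ and $1-\omega$ by $1-\delta M\gamma_c^2\omega$ in \eqref{eq:rec}. The recursion then contracts if $M\gamma_c^2\omega<(1-e^{-\beta\delta})/\delta$, and the right-hand side tends to $\beta$ as $\delta\to0$.
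\end{remark}

\subsection{Size of the horizon term}\label{sec:horizon}
To replace the revisions by an a-priori quantity, we compare with the limit of the plans for an infinite horizon.

\begin{lemma}[Infinite-horizon plan]\label{lem:infinite}
For every $\theta_\circ\in H$, equations \eqref{eq:state}, \eqref{eq:adj}, and \eqref{eq:prox} have a unique bounded solution $z^\infty$ on $[0,\infty)$ with initial state $\theta_\circ$. For $\beta\in(0,\beta_*)$ there are $T_0$ and $C$ with the following property. If $T\ge T_0$ and $(\check\theta_n)$ has defects $\varepsilon_n$, where $\varepsilon_0\ge\|\check\theta_0-\theta_\circ\|$, then
\[
 |\hat z_n(t)-z^\infty(t)|\le C\Big(\sum_{k=0}^ne^{-\beta(t_n-t_k)}\varepsilon_k+e^{-\beta(T_n-t)}\Big)\qquad\text{for }t\in[t_n,T_n].
\]
\end{lemma}

\begin{proof}
Fix $\beta_1\in(\beta,\beta_*)$, and let $K,\omega,\varrho$ refer to $\beta_1$. Let $x^0$ be the state with initial value $\theta_\circ$ and input $u^0$. It is bounded by \eqref{eq:stab}. Let $z^b$ be the plan on $[0,b]$ without terminal cost. The pair $(x^0,0)$ satisfies \eqref{eq:prox}, so $z^b-(x^0,0)$ solves \eqref{eq:lin} with the bounded density $\eta=\cC_\sigma'(\cC_\sigma x^0-\yd)$. By Proposition~\ref{prop:green}, $z^b$ is bounded uniformly in $b$.

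For $b'>b$, the only source of $z^{b'}-z^b$ on $[0,b]$ is a bounded mass at $b$. Hence $|z^{b'}(t)-z^b(t)|\le Ce^{-\beta_1(b-t)}$. By \eqref{eq:local}, the adjoints also converge in $L^2_{\mathrm{loc}}([0,\infty),V)$, and the limit $z^\infty$ solves the three equations. The same estimate gives uniqueness.

Now concatenate the differences $\hat z_k-z^\infty$ as in the proof of Theorem~\ref{thm:apost}. The sources are the state jumps, the masses of norm $\|\hat J_k\|$, and a mass at $T_n$. The latter is the residual of $z^\infty$ in \eqref{eq:term}, whose norm is at most a constant $C_0$. With $\bar a_n\coloneqq K\sum_{k\le n}e^{-\beta_1(t_n-t_k)}(\varepsilon_k+\|\hat J_k\|)$, we obtain
\begin{equation}\label{eq:abar}
 |\hat z_n(t)-z^\infty(t)|\le e^{-\beta_1(t-t_n)}\bar a_n+KC_0e^{-\beta_1(T_n-t)} .
\end{equation}
Take $\tau=T-\delta$. By \eqref{eq:abar} for $n$ and $n-1$, the numbers $e^{-\beta_1\tau}(\bar a_n+e^{-\beta_1\delta}\bar a_{n-1})+2KC_0$ are revisions. Thus \eqref{eq:Jhat} yields
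\[
 \bar a_n\le\varrho\,\bar a_{n-1}+\frac{K(K+1)\varepsilon_n+2K^3C_0e^{-\beta_1\tau}}{1-\omega}.
\]
For large $T$ we have $\omega\le\frac12$ and $\varrho\le e^{-\beta\delta}$. Solve the recursion and insert the result into \eqref{eq:abar}.
\end{proof}

\begin{theorem}[Time-uniform estimate]\label{thm:apriori}
For every $\beta\in(0,\beta_*)$ there are $T_0$ and $C$ such that \eqref{eq:main} holds for all $T\ge T_0$ and every sequence $(\check\theta_n)$ with defects $\varepsilon_n$. The constants depend only on the system, on $\beta,\delta,\lambda,\mu$, and on bounds for $\theta_0,\ud,\yd,u^0$, and $(y_{T_n})$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:infinite} with $\theta_\circ=\theta_0$ and $t=t_n$ to $(\check\theta_n)$, and to $(\theta_n)$, whose defects are zero. Add the two estimates.
\end{proof}

Consequently, it suffices to accept a reduced step whenever its own defect is below a fixed tolerance. The error then stays below a fixed multiple of the tolerance plus $Ce^{-\beta T}$ forever.

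\subsection{Removal of the horizon term}\label{sec:regular}
Let $\phi^\infty$ be the function in \eqref{eq:prox} that belongs to $z^\infty$.

\begin{definition}[Regularity]
We call $z^\infty$ \emph{regular} if there is a measurable family of symmetric matrices $0\le D(t)\le I$ with the following property. For every $\epsilon>0$ there are $\varsigma>0$ and a measurable set $E_\epsilon$ such that $|E_\epsilon\cap[s,s+1]|\le\epsilon$ for all $s\ge0$ and, for $t\notin E_\epsilon$, the map $P_t-D(t)$ is $\epsilon$-Lipschitz on the ball of radius $\varsigma$ around $\phi^\infty(t)$.
\end{definition}

Regularity is automatic if the derivatives of the maps $P_t$ exist and are uniformly equicontinuous. For box constraints and componentwise $L^1$-regularization, $P_t$ is piecewise affine in each component. Then $z^\infty$ is regular if the time per unit interval that a component of $\phi^\infty$ spends within distance $\varsigma$ of a kink tends to zero uniformly as $\varsigma\to0$. This is a strict complementarity condition, and it allows for repeated changes of the active set.

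\begin{theorem}[Estimate without horizon term]\label{thm:regular}
Let $z^\infty$ be regular, with initial state $\theta_\circ$, and let $\beta\in(0,\beta_*)$. There are $T_1$, $\varepsilon_*>0$, and $C$ such that \eqref{eq:wish} holds whenever $T\ge T_1$ and $\|\theta_0-\theta_\circ\|\le\varepsilon_*$. If in addition $\sup_k\varepsilon_k\le\varepsilon_*$, then
\begin{equation}\label{eq:nofloor}
 \|\theta_n-\check\theta_n\|\le C\sum_{k=0}^ne^{-\beta(t_n-t_k)}\varepsilon_k .
\end{equation}
\end{theorem}

\begin{proof}
Assume first that $\sup_k\varepsilon_k\le\varepsilon_*$. We use the notation of the proof of Theorem~\ref{thm:apost} with some $\beta_1\in(\beta,\beta_*)$ in place of $\beta$. Fix $\tau$ for the moment, and let $\epsilon>0$, $I=[t_n,t_n+\tau]$, and $j\in\{n-1,n\}$.

By Lemma~\ref{lem:infinite} and \eqref{eq:local}, the functions $\phi_j$ and $\hat\phi_j$ of the plans $z_j$ and $\hat z_j$ tend to $\phi^\infty$ in $L^2(I)$ as $T\to\infty$ and $\varepsilon_*\to0$, uniformly in $n$. Let $T_1$ be large and $\varepsilon_*$ small. By Chebyshev's inequality, there is a set $E\subset I$ with $E\supset E_\epsilon\cap I$ and $|E|\le(\tau+2)\epsilon$, outside of which all four functions are within distance $\varsigma$ of $\phi^\infty$. Hence $f_j\coloneqq u_j-\hat u_j-D(\phi_j-\hat\phi_j)$ satisfies
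\[
 \|f_j\|_{L^2(I)}\le\epsilon\|\phi_j-\hat\phi_j\|_{L^2(I)}+2\|\phi_j-\hat\phi_j\|_{L^2(E)} .
\]
The operators $\cB_i$ have finitely many columns, and $H$ is dense in $V'$. So for every $\epsilon'>0$ there is $C(\epsilon')$ with $|\cB_i'p|\le\epsilon'\|p\|_V+C(\epsilon')\|p\|$ for all $i$ and all $p\in V$. Together with \eqref{eq:local} and \eqref{eq:an}, this gives
\[
 \|f_j\|_{L^2(I)}\le C_\tau\big(\epsilon+\epsilon'+C(\epsilon')\sqrt\epsilon\big)a_j .
\]

Let $x^f$ be the state on $I$ with zero initial value and input $f_n-f_{n-1}$. Then $d_n-d_{n-1}-(x^f,0)$ solves \eqref{eq:lin} on $I$ with $\mu=0$ and the given family $D$. Its initial value has norm at most $\varepsilon_n$. Its adjoint sources are the density $\cC_\sigma'\cC_\sigma x^f$ and a terminal mass of norm at most $e^{-\beta_1\tau}(a_n+a_{n-1})$. Proposition~\ref{prop:green} and \eqref{eq:stab} yield
\[
 \|J_n-\hat J_n\|\le K\varepsilon_n+\Big(Ke^{-2\beta_1\tau}+C_\tau'\big(\epsilon+\epsilon'+C(\epsilon')\sqrt\epsilon\big)\Big)(a_n+a_{n-1}).
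\]
Choosing $\tau$, $\epsilon'$, and $\epsilon$ in this order makes the last coefficient as small as we like. Then \eqref{eq:step} gives $a_n\le e^{-\beta\delta}a_{n-1}+2K(K+1)\varepsilon_n$. This proves \eqref{eq:nofloor}, and hence \eqref{eq:wish} for small defects.

If $\sup_k\varepsilon_k>\varepsilon_*$, enlarge $T_1$ so that $T_1\ge T_0$ and $e^{-\beta T_1}\le\varepsilon_*$. Then \eqref{eq:wish} follows from Theorem~\ref{thm:apriori}.
\end{proof}

The converse of \eqref{eq:wish} holds for the smallest defects. Indeed, $F_n$ is $K$-Lipschitz, so these defects are at most $(1+K)\sup_n\|\theta_n-\check\theta_n\|$.

\section{Sharpness of the estimates}\label{sec:sharp}

We disprove \eqref{eq:wish} in Section~\ref{sec:counter} and prove the optimality of $\beta_*$ in Section~\ref{sec:exponent}. Section~\ref{sec:galerkin} realizes the examples by Galerkin ROMs and discusses the hypotheses. All systems have $\lambda=1$ and the form $\dot x=-Ax+Bu$, $y=Cx$, with $-A$ Hurwitz. Multiplication by a matrix $W>0$ with $WA+A^\T W>0$ brings them into the form \eqref{eq:state} with one coercive mode, and $q$ is the usual adjoint.

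\subsection{An unstable closed loop for all long horizons}\label{sec:counter}
Let $N\coloneqq e_1e_2^\T\in\R^{3\times3}$, so that $N^2=0$, and put
\[
 A\coloneqq I-7N^\T,\qquad R\coloneqq13I+7(N+N^\T),\qquad A_c\coloneqq A+R=14I+7N .
\]
For $b\coloneqq(3,3,1)^\T$, the matrix $R-bb^\T$ has leading principal minors $4$, $12$, and $36$. Hence
\begin{equation}\label{eq:gadget}
 B\coloneqq\big(b,\ (R-bb^\T)^{1/2}\big)\in\R^{3\times4},\qquad C\coloneqq\sqrt{15}\,I
\end{equation}
are well defined, and $BB^\T=R$. Since $A^\T+A+R=15I$, the stabilizing solution of the algebraic Riccati equation is the identity. The characteristic polynomial of $A_c-bb^\T$ is $\zeta(\zeta^2-19\zeta+63)$ in the variable $\zeta=14-s$. Thus
\begin{equation}\label{eq:spec}
 \operatorname{spec}(A_c-bb^\T)=\Big\{14,\ \tfrac{9+\sqrt{109}}2,\ \tfrac{9-\sqrt{109}}2\Big\},
\end{equation}
and the last eigenvalue is negative. In other words, the optimal feedback becomes unstable if the first actuator is frozen. We construct an equilibrium at which every plan freezes this actuator now and counts on using it later.

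\begin{theorem}[The horizon term is necessary]\label{thm:counter}
Consider \eqref{eq:gadget} with the constraint $u_1\ge0$, with $\ud=0$, $\yd=0$, and $\mu=1/15$. For every sufficiently small $\delta>0$ there are a constant terminal target, vectors $x_*,v\in\R^3$, and $c>0$ such that the following holds for every $T\ge2\delta$. The point $e^{-14T}x_*$ is fixed by all $F_n$, and for every $\epsilon>0$ the FOM-MPC trajectory with $\theta_0=e^{-14T}x_*+\epsilon v$ satisfies
\[
 \sup\nolimits_n|\theta_n-e^{-14T}x_*|\ge c\,e^{-14T}.
\]
\end{theorem}

\begin{proof}
Let $w\coloneqq q-x$ and $\psi\coloneqq b^\T q$. The optimal control satisfies $Bu=-Rq+b\psi_+$. The optimality system is therefore
\begin{equation}\label{eq:qw}
 \dot q=-A_cq+15w,\qquad \dot w=A_c^\T w-b\psi_+,\qquad w(T)=-y_{T_n}/\sqrt{15}.
\end{equation}
The differential equations are positively homogeneous, and $\dot x=-A_cq+Aw+b\psi_+$.

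\emph{Step 1: an equilibrium.} On $[0,\delta]$, consider the linear system obtained by replacing $\psi_+$ with $\psi$. Impose
\[
 \delta^{-1}(x(\delta)-x(0))=0,\qquad\psi(\delta)=0,\qquad w_1(\delta)=0 .
\]
These are five homogeneous linear conditions on $(q(0),w(0))\in\R^6$, so there is a solution of norm one with $w_3(0)\ge0$. Any limit point $(q,w)$ as $\delta\to0$ satisfies $\dot x=0$, $\psi=0$, and $w_1=0$. Hence $Aw=w$, $q=A_c^{-1}w$, and $0=28\,b^\T q=3w_2+2w_3$. So the limit is unique, with $w=c_0(0,-2,3)^\T$ and $c_0>0$. At the limit, $\dot\psi=14\,b^\T w=-42c_0$. For small $\delta$ we conclude that $\dot\psi<0$ on $[0,\delta]$, and hence $\psi>0$ on $[0,\delta)$.

For $s\ge\delta$, continue the solution with $\psi_+$ replaced by zero. Since $w_1(\delta)=0$, we have $w(s)=e^{14s}\bar w$ with $\bar w_1=0$. Using $N^2=0$, we compute
\begin{equation}\label{eq:concave}
 (\partial_s+14)^2\psi=b^\T(420w-105Nw)=e^{14s}(945\bar w_2+420\bar w_3).
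\end{equation}
The last bracket tends to $-630c_0$ as $\delta\to0$. For small $\delta$, the function $e^{14s}\psi$ is thus concave on $[\delta,\infty)$. It vanishes at $\delta$ with negative derivative, so $\psi<0$ on $(\delta,\infty)$. Hence $(q,w)$ solves the differential equations in \eqref{eq:qw} on $[0,\infty)$.

Set $y_{T_n}\coloneqq-\sqrt{15}\,\bar w$ and $x_*\coloneqq x(0)$. For every $T\ge2\delta$, the function $e^{-14T}(q,w)$ also satisfies the terminal condition. So it is the plan starting from $e^{-14T}x_*$, and this point is fixed.

\emph{Step 2: nearby plans.} Keep $w(2\delta)$, and let $q(2\delta)$ vary in a small neighborhood of its value. The function $e^{14s}\psi$ and its derivative remain negative at $2\delta$. By \eqref{eq:concave}, we still have $\psi<0$ and $w(s)=e^{14s}\bar w$ for $s\ge2\delta$.

Solve \eqref{eq:qw} backward to $s=0$. The map $q(2\delta)\mapsto x(0)$ differs from a translation by a map with Lipschitz constant $O(\delta)$, so it is a bi-Lipschitz homeomorphism. Therefore $\Psi(x(0))\coloneqq x(\delta)$ defines a map near $x_*$ that does not depend on $T$, and
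\[
 F_n(e^{-14T}x)=e^{-14T}\Psi(x).
\]
The reference solution meets the hyperplane $\psi=0$ only at $s=\delta$. By Gronwall's lemma and dominated convergence, the backward flow is differentiable at this solution. In the variational equation, $\psi_+$ is replaced by $\psi$ on $[0,\delta)$ and by zero on $(\delta,2\delta]$. The variation of $w$ vanishes on $[\delta,2\delta]$ and is of relative size $O(\delta)$ on $[0,\delta]$. Consequently,
\[
 \Psi'(x_*)=I-\delta(A_c-bb^\T)+O(\delta^2).
\]

\emph{Step 3: instability.} By \eqref{eq:spec}, for small $\delta$ this matrix has a simple eigenvalue $\Lambda>1$, with eigenvector $v$, and two simple eigenvalues in $(0,1)$. Write $x-x_*=(x_u,x_s)$ in the corresponding eigenbasis, and use the maximum norm in these coordinates. In some ball around $x_*$, the linearization error of $\Psi$ is at most $\frac13(\Lambda-1)$ times the distance from $x_*$. In this ball, $\Psi$ preserves the cone $|x_s|\le|x_u|$ and multiplies $|x_u|$ by at least $(2\Lambda+1)/3>1$ on it. Hence every orbit that starts at $x_*+sv$ with $s>0$ leaves the ball. Scaling by $e^{-14T}$ gives the claim.
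\end{proof}

The constant sequence $\check\theta_n=e^{-14T}x_*$ has defects $\varepsilon_0=\epsilon|v|$ and $\varepsilon_n=0$ for $n\ge1$. So \eqref{eq:wish} fails for every $T\ge2\delta$, although the terminal weight is the Riccati solution. Regularity cannot be omitted in Theorem~\ref{thm:regular}: here $\theta_0$ is arbitrarily close to $\theta_\circ=0$, for which $\phi^\infty=0$ lies at the kink.

The revisions in this example are $\iota_n=e^{-14T}|q(\tau)-q(\tau+\delta)|$. For a fixed $\tau$ satisfying \eqref{eq:threshold}, we get $\sup_n\Delta_n\le C(\epsilon+e^{-14T})$. Thus the certificate \eqref{eq:rec} is attained up to a factor that does not depend on $T$.

\subsection{Optimality of the exponent}\label{sec:exponent}
We use two standard facts about minimal time-invariant systems. The solution of the Riccati differential equation with a nonnegative terminal value converges to the stabilizing algebraic solution \cite{CWW}. For a scalar transfer function $G$, the eigenvalues of the Hamiltonian matrix are the roots of the numerator of $1+G(s)G(-s)$, and the stable ones are the poles of the optimal closed loop.

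\begin{theorem}[The exponent $\beta_*$ is optimal]\label{thm:sharp}
There is an absolute constant $h_0$ such that, for all $\alpha,h>0$ and $\beta>\beta_*(\alpha,h)$, the following holds.
\begin{enumerate}
\item There is a finite-dimensional system satisfying Assumption~\ref{ass:stab} with these $\alpha$ and $h$ such that, for $g\equiv0$, zero data, any $\delta$, and all large $T$, estimate \eqref{eq:main} fails for every $C$. It still fails if $e^{-\beta T}$ is replaced by any constant.
\item If $h>h_0$, there are such a system and numbers $\delta,c>0$ and $\nu<\beta$ with the following property. For every large $T$ there are constant targets, a constraint $\bn^\T u\ge\ell(t)$, and a common fixed point $x_T$ of the maps $F_n$, all bounded uniformly in $T$, such that FOM-MPC trajectories starting arbitrarily close to $x_T$ reach distance at least $ce^{-\nu T}$ from $x_T$.
\end{enumerate}
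\end{theorem}

\begin{proof}[Proof of (1)]
Take $\mu=0$. For $h\le1$, use $\dot x=-\beta'x$ with $\alpha<\beta'<\beta$. For $h>1$, let $\Sigma=(A_\Sigma,B_\Sigma,C_\Sigma)$ be a minimal realization of
\[
 G(s)\coloneqq h\,\frac{s+a_0}{s+a_1}\cdot\frac1{\epsilon(s+a_2)},\qquad a_0\coloneqq\frac{\beta_*}h,\quad a_1\coloneqq h\beta_*,\quad a_2\coloneqq\alpha+\frac1\epsilon,
\]
with $\epsilon>0$ small. We have $a_0+a_1=2\alpha$ and $a_0<\alpha<a_1<a_2$. Hence $|G|\le h$ on $\operatorname{Re}s\ge-\alpha$, and Assumption~\ref{ass:stab} holds with $\gamma=h$. The Hamiltonian eigenvalues solve
\[
 \epsilon^2(a_1^2-s^2)(a_2^2-s^2)+h^2(a_0^2-s^2)=0 .
\]
The signs at $s=0,a_1,a_2,\infty$ show that they are $\pm\nu_1$ and $\pm\nu_2$ with $0<\nu_1<a_1<a_2<\nu_2$. As $\epsilon\to0$, we have $\nu_1^2\to(a_1^2+h^2a_0^2)/(1+h^2)=\beta_*^2$. Fix $\epsilon$ and $\beta'$ with $\nu_1<\beta'<\beta$. The map $F_n$ is linear and independent of $n$. As $T\to\infty$, its eigenvalues tend to $e^{-\nu_1\delta}$ and $e^{-\nu_2\delta}$.

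In both cases, for large $T$, the map $F_n$ has a unit eigenvector $v$ with a real eigenvalue of at least $e^{-\beta'\delta}$. Take $\theta_0=0$, and let $(\check\theta_n)$ be the orbit of $sv$. Its only nonzero defect is $\varepsilon_0=s$. Dividing \eqref{eq:main} by $s$ and letting $s\to\infty$ gives $e^{-\beta't_n}\le Ce^{-\beta t_n}$ for all $n$, which is false.
\end{proof}

\begin{proof}[Proof of (2)]
We couple \eqref{eq:gadget}, which provides the instability, with $\Sigma$, which provides the scale.

\emph{Step 1: the system.} Let $h_0\ge1$ be a bound for $\|C(s+A)^{-1}B\|$ on $\operatorname{Re}s\ge-\frac12$. Choose $h'\in(h_0,h)$ with $\beta_*(\alpha,h')<\beta$, and take $\Sigma$ as above for $h'$, with $\nu\coloneqq\nu_1<\beta$. Let $(\mathbf A,\mathbf B,\mathbf C)$ be the direct sum of $(2\alpha A,2\alpha B,C)$ and $\Sigma$. It satisfies Assumption~\ref{ass:stab} with $\gamma=h'$ for $\mu=0$. Hence it does so with $\gamma=h$ for some small $\mu>0$, which we fix.

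Let $\mathbf P$ be the stabilizing Riccati solution; its first block is $I/(2\alpha)$. Put
\[
 \bn\coloneqq(\cos\varphi,0,0,0,\sin\varphi)^\T,\qquad L\coloneqq-\mathbf A-\mathbf B(I-\bn\bn^\T)\mathbf B^\T\mathbf P .
\]
For $\varphi=0$, the matrix $L$ is the direct sum of $-2\alpha(A_c-bb^\T)$ and a Hurwitz matrix. By \eqref{eq:spec}, it has a simple positive eigenvalue. Fix a small $\varphi>0$ for which this persists. The eigenvector $v$ satisfies $\bn^\T\mathbf B^\T\mathbf Pv\ne0$, since otherwise it would be an unstable eigenvector of the Hurwitz matrix $-\mathbf A-\mathbf B\mathbf B^\T\mathbf P$.

\emph{Step 2: an unstable direction.} Consider \eqref{eq:lin} on $[0,T]$, with only an initial value as source, and with $D=I-\bn\bn^\T$ on $[0,\delta)$ and $D=I$ afterwards. Then $q(\delta)=\mathbf P_{T-\delta}\,x(\delta)$, where $\mathbf P_{T-\delta}\to\mathbf P$ is the solution of the Riccati differential equation. As $\delta\to0$ and $T\to\infty$, we therefore have
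\[
 q(s)=(\mathbf P+o(1))x(0)\ \text{ on }[0,\delta],\qquad x(\delta)=\big(I+\delta(L+o(1))\big)x(0).
\]
Fix a small $\delta$. For all large $T$, there is then a solution $z^u=(x^u,q^u)$ with $|x^u(0)|=1$ and
\[
 x^u(\delta)=\Lambda_Tx^u(0),\qquad\Lambda_T>1,\qquad \bn^\T\mathbf B^\T q^u>0\ \text{ on }[0,\delta].
\]
By Proposition~\ref{prop:green}, its control is bounded on $[0,T]$ by a constant $C_1$ that does not depend on $T$.

\emph{Step 3: a plan whose control increases.} Consider the homogeneous Hamiltonian system of $\Sigma$. In the span of its modes $e^{\nu_1s}$, $e^{-\nu_1s}$, and $e^{-\nu_2s}$, there is a solution $(\xi,\pi)\ne0$ with $\xi(\delta)=\xi(0)$, because these are two linear conditions. Let $\bar u\coloneqq-B_\Sigma^\T\pi$ and $d(s)\coloneqq\bar u(s+\delta)-\bar u(s)$.

The function $d$ is the control of a nonzero Hamiltonian solution with zero initial state. By controllability, $d\not\equiv0$. The corresponding state contains no mode $e^{-a_1s}$ or $e^{-a_2s}$. Again by controllability, the Laplace transform of $d$ must vanish at $-a_1$ and $-a_2$. After scaling $(\xi,\pi)$, this transform is
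\[
 \frac{s+a_1}{s^2-\nu_1^2}\cdot\frac{s+a_2}{s+\nu_2}.
\]
The first factor is the transform of the increasing function $m(s)\coloneqq\cosh\nu_1s+(a_1/\nu_1)\sinh\nu_1s\ge1$. Hence
\[
 d(s)=m(s)-(\nu_2-a_2)\int_0^se^{-\nu_2(s-t)}m(t)\dd t\ge\frac{a_2}{\nu_2},
\]
and so
\begin{equation}\label{eq:gap}
 \bar u(s)-\bar u(s\bmod\delta)\ge a_2/\nu_2\qquad\text{for }s\ge\delta .
\end{equation}

\emph{Step 4: the data.} Take zero targets for the first block. For $\Sigma$, take constants $\yd$ and $y_{T_n}$, and put $\bar\pi\coloneqq-A_\Sigma^{-\T}C_\Sigma^\T\yd$ and $\ud\coloneqq B_\Sigma^\T\bar\pi$. The state $e^{-\nu T}\xi$, the adjoint $\bar\pi+e^{-\nu T}\pi$, and the control $e^{-\nu T}\bar u$ satisfy the unconstrained optimality system, provided that
\[
 -A_\Sigma^{-\T}C_\Sigma^\T\yd+\mu C_\Sigma^\T y_{T_n}=e^{-\nu T}\big(\mu C_\Sigma^\T C_\Sigma\,\xi(T)-\pi(T)\big).
\]
By observability, the two vectors on the left span $\R^2$. The right-hand side is bounded in $T$, so we can solve for bounded targets. Let $z^{\mathrm{ref}}$ be the resulting unconstrained plan, with zero first block, and let $x_T$ be its initial state. Define
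\[
 \ell(t)\coloneqq e^{-\nu T}\sin\varphi\;\bar u(t\bmod\delta).
\]
The control of $z^{\mathrm{ref}}$ satisfies $\bn^\T u=\ell$ on $[0,\delta)$. By \eqref{eq:gap}, it satisfies $\bn^\T u\ge\ell+cC_1e^{-\nu T}$ on $[\delta,T]$, with $c\coloneqq a_2\sin\varphi/(\nu_2C_1)$.

For $0\le s\le ce^{-\nu T}$, the function $z^{\mathrm{ref}}+sz^u$ solves the constrained optimality system. Indeed, the constraint is inactive on $[\delta,T]$. On $[0,\delta)$ we have $\bn^\T\phi=\ell-s\,\bn^\T\mathbf B^\T q^u\le\ell$, so the projection removes exactly the $\bn$-component of $-s\mathbf B^\T q^u$. All data are $\delta$-periodic, and thus
\[
 F_n(x_T+sx^u(0))=x_T+\Lambda_Ts\,x^u(0)\qquad\text{for all }n\text{ and }0\le s\le ce^{-\nu T}.
\]
Since $\Lambda_T>1$, the claim follows.
\end{proof}

\subsection{Galerkin realization and role of the hypotheses}\label{sec:galerkin}

\begin{remark}[Realization by the reduced algorithms]
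Theorems~\ref{thm:counter} and~\ref{thm:sharp}(2) give a fixed point $\bar x\in\R^d$ and an escaping orbit that starts at $\bar x+\epsilon v$. Add a second state $\zeta\in\R^d$ and consider
\[
 \dot x=-Ax+Bu,\qquad\dot\zeta=-A\zeta,\qquad y=C(x+\sqrt\epsilon\,\zeta),\qquad\theta_0=(\bar x,\sqrt\epsilon\,v),
\]
with the reduced space $\R^d\times\{0\}$. The constants $\alpha$ and $h$ do not change. The Galerkin ROM is the original system, so both FOM-ROM-MPC and ROM-ROM-MPC have $x(t_n)=\bar x$ for all $n$. The errors of the ROM in the initial value, the state, and the adjoint are $O(\sqrt\epsilon)$, uniformly in $n$. On the other hand, $x+\sqrt\epsilon\,\zeta$ obeys the original equation, and under FOM-MPC it follows the escaping orbit. Hence the lower bounds hold for both algorithms up to $O(\sqrt\epsilon)$, with arbitrarily accurate ROMs.
\end{remark}

\begin{remark}[Necessity of the hypotheses]\label{rem:necessary}
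\leavevmode
\begin{enumerate}
\item If $g$ is the indicator function of $\{0\}$, then $F_n=\Phi(t_{n+1},t_n)$. Applying \eqref{eq:main} to sequences with a single large defect gives $\|\Phi(t_n,t_k)\|\le Ce^{-\beta(t_n-t_k)}$. Thus exponential stability is necessary for an estimate that covers all $g$.
\item The setting of \cite{KMUV} allows an unrelated convex functional in each step. For \eqref{eq:gadget} with zero targets and $\mu=1/15$, let this functional impose $u_1=0$ on $(t_n,t_{n+1})$ only. Then $F_n$ is the unstable matrix $\Psi'(x_*)$ for every $T\ge2\delta$, and errors grow geometrically without bound. Thus some consistency of the control cost between the steps is necessary.
\item Short horizons can destabilize a stable plant even for $g\equiv0$; see \cite[Sec.~1.3.4]{RMD} for a discrete-time example.
\end{enumerate}
\end{remark}

\section{Conclusion}\label{sec:conclusion}
For exponentially stable switched systems and long horizons, reduced MPC can be certified on the whole half-line by a contracting recursion. The error consists of the discounted local ROM errors and a term that is exponentially small in the horizon. This term is absent for regular problems, but it is attained in general, and the optimal exponent is given by \eqref{eq:betastar}.

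Two questions remain open. We proved optimality of the exponent in the horizon term only for $h>h_0$. Moreover, the threshold \eqref{eq:threshold} is a worst case over all convex control costs and may far exceed the horizons used in practice. We do not claim that it is met in the experiments of \cite{KMUV}. Constants that use the computed active sets could make the certificate effective for shorter horizons.

\end{document}
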